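# Lazy B-Trees by Plain Node Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazy B-trees (Rysgaard & Wild, MFCS 2025) are external-memory sorted dictionaries whose update costs depend on how finely earlier queries have divided the data. We give a short, self-contained proof of their main theorem, including all its worst-case, amortized and space bounds.

The original top layer is a sequence of B-trees of doubly exponential sizes. We replace it by one B-tree with one extra reason to split a node. The original case analysis of queries is replaced by a single inequality.

## 1 Introduction

We present a simpler construction and analysis of the *lazy B-tree* of Rysgaard and Wild [9].

A balanced search tree sorts each element on arrival, whether or not a query ever needs that order. Lazy search trees [10] postpone this work. Queries cut the set into *gaps*, and an insertion does little more than find its gap. Lazy B-trees carry this behavior over to external memory.

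The structure has two parts. The *gap structure* must find large gaps quickly. The *interval structure* keeps just enough order inside a gap to make queries near its ends cheap. We simplify both.

For the first part, the theorem allows space linear in the number of *elements*, and amortization lets each query spend $O(\log_B N)$ I/Os. With this much room, a B-tree that pushes large gaps upwards suffices. For the second part, we give the two ends of a gap separate potentials, so that only the end nearer to a query needs attention.

### 1.1 The External-Memory Model

We count transfers (I/Os) of blocks of $B\ge2$ words [1]. Internal memory holds a sufficiently large constant number of blocks. Keys, counters and pointers take $O(1)$ words, and space is the number of blocks in use. We write $\log=\log_2$ and $y^+=\max\{y,0\}$. Every $O(\cdot)$ bound is understood to be at least a constant.

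Apart from static B-trees [3], we use one known result. Median-of-medians selection [5], which consists of scans, finds the element of a given rank among $n$ elements in $O(n/B)$ I/Os.

### 1.2 Lazy Search Trees

We maintain a set of $N$ distinct keys under the following operations.

- **Construct**$(S)$ initializes the set.
- **Insert**$(e)$ adds an element, and **Delete**$(ptr)$ removes one given by its address.
- **ChangeKey**$(ptr,e')$ replaces an element by another key of the same gap. As in [9], a move between gaps is a deletion and an insertion.
- **QueryRank**$(r)$ returns a pointer to the element of rank $r$.
- **QueryElement**$(e)$ returns the number $r$ of elements $\le e$ and, if $r\ge1$, a pointer to the largest of them.

The key space is divided into ranges $(p_{i-1},p_i]$, and the elements in the $i$th range form the gap $\Delta_i$. Initially there is one gap. A query of rank $r$ puts a boundary at its answer, between ranks $r$ and $r+1$. This splits a gap into parts of sizes $x$ and $cx$, with $c\ge1$. If that position is already the end of a gap, then $x=0$ and we read $x\log 2c$ as $0$. A gap that becomes empty hands its range to a neighbor and disappears, unless it is the only gap.

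A side of a gap is *queried* once a query has been made at that position, and it stays queried. Decreasing the element of rank $\rho$ within a gap of size $n$ is *favorable* if the left side is queried and, in addition, either the right side is unqueried or $\rho\le n/2+1$. Favorable increases are defined symmetrically. This covers all moves towards the nearest queried element in the sense of [9, 10].

### 1.3 Related Work

The closest work is [9], which contains the only earlier proof of Theorem 1 that we know. Table 1 compares the two proofs.

| | Rysgaard and Wild [9] | This paper |
|---|---|---|
| Gaps | B-trees of doubly exponential sizes | one B-tree |
| Weight changes | swaps between trees, guided by extreme weights | node splits and periodic rebuilding |
| Ranks | subtree sizes and weights of "holes" | subtree sizes |
| Merging | depends on the queried sides | one symmetric rule |
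| Query | six new intervals, three merge passes | one median split, one merge pass |
| Query analysis | cases by sidedness, position and interval type | one inequality |

*Table 1: Ingredients of the two proofs.*

**Biased search trees.** Keeping an item at a height at least logarithmic in its weight is the principle of biased trees [4, 7] and biased skip lists [2]. Those structures also need an invariant that keeps items from sitting needlessly high. We avoid it by the method of Sen and Tarjan [12]: allow underfull nodes, count splits level by level, and rebuild occasionally.

**Lazy search trees and heaps.** Gaps, intervals and the idea of the merge rule are due to Sandlund and Wild [10], building on deferred data structures [8]. We take from [9] the potential that charges an interval for its size beyond its distance from the boundary. Sandlund and Zhang [11] answer queries by extracting the smaller part of a gap, as we do.

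The lazy partition heaps of Brodal, Iacono, Rysgaard and Wild [6] simplify the interval structure for minimum queries in internal memory. From them we take the single median split and the static directory. Our additions to this part are the sum of two one-sided potentials, the treatment of unqueried sides, and Lemma 7, which does not depend on the merge rule.

### 1.4 Contribution

We prove the main theorem of [9] in the following form.

**Theorem 1 (Lazy B-Trees).** *A sorted dictionary can be kept in $O(N/B)$ blocks with the following I/O costs, where $\Delta_i$ is the affected gap and $q$ counts the queries so far.*

- *Construct$(S)$: $O(|S|/B)$ in the worst case.*
- *Insert: $O\big(\log_B\frac{N}{|\Delta_i|}+\log_B\log_B|\Delta_i|\big)$ in the worst case.*
- *Delete: $O\big(\log_B\frac{N}{|\Delta_i|}+\frac1B\log|\Delta_i|\big)$ amortized.*
- *ChangeKey: $O(\log_B\log_B|\Delta_i|)$ in the worst case if favorable, and $O\big(\frac1B\log|\Delta_i|+\log_B\log_B|\Delta_i|\big)$ amortized otherwise.*
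- *QueryRank and QueryElement: $O\big(\log_B\min\{N,q\}+\frac1B\,x\log 2c\big)$ amortized.*

*As in [9], updating the user's pointers to elements that move is not counted.*

Amortized bounds refer to sequences that begin with Construct. The worst-case bounds are also valid as amortized bounds in the same accounting. The statement in [9] has further additive terms for Delete and queries, which we do not need. Its factor $\log c$ has to be read as $\max\{1,\log c\}$, following [10], and this is $\Theta(\log 2c)$.

The interval structure on its own gives the priority-queue bounds of [9].

**Corollary 2 (Priority Queue).** *With the same convention on pointers, there is a priority queue in $O(N/B)$ blocks with Construct in $O(N/B)$ I/Os, Insert and DecreaseKey in $O(\log_B\log_B N)$ worst-case I/Os, and Delete and Minimum in $O(\frac1B\log N+\log_B\log_B N)$ amortized I/Os.*

We do not reprove the auxiliary gap theorem of [9], whose space and split bounds depend only on the number of gaps. Theorem 1 does not need it.

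**Outline.** Sections 2 and 3 build the gap structure and the interval structure. Section 4 combines them, and Section 5 lists what remains open.

## 2 The Gap Structure: A B-Tree That Lifts Heavy Gaps

In this section interval structures are black boxes. One on $n$ elements occupies $O(n/B)$ blocks and can be built or read out in $O(n/B)$ I/Os, both worst-case and amortized (Theorem 5). The gap structure has the following operations.

- **GapSearch** finds the gap containing a given key or rank, and counts the elements in earlier gaps.
- **GapIncrement** and **GapDecrement** register that a gap has gained or lost an element.
- **GapSplit** receives the $x\ge1$ smallest or largest elements, just removed from a gap, and makes them a new gap.

**Theorem 3 (Gap Structure).** *GapSearch and GapIncrement take $O(\log_B(N/|\Delta_i|))$ I/Os in the worst case, and GapDecrement takes as many amortized. GapSplit takes $O(\log_B N+x/B)$ amortized I/Os. Construction takes $O(N/B)$ I/Os. The space, including all interval structures, is $O(N/B)$ blocks.*

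### 2.1 Levels and Lifts

We use a multiway search tree in which every gap is stored in exactly one node, together with its range and size. All leaves are on level $0$.

- A leaf stores consecutive gaps along with their elements. Its *load* is its number of elements.
- An internal node stores $m\ge0$ gaps, each with a pointer to its interval structure. It has $m+1$ children and records the number of elements under each. Its *load* is $m$.

Nodes may be arbitrarily underfull. We maintain two invariants.

> **(H)** A gap on level $\ell$ has at most $B^{\ell+1}$ elements.
>
> **(L)** Every node has load at most $5B$.

By (L), a node fits in $O(1)$ blocks.

To *lift* a gap $g$ is to perform the usual B-tree split at $g$. Its node is divided into the parts before and after $g$, and $g$ moves between them into the parent. A new root is created if necessary. This takes $O(1)$ I/Os, plus the cost of building an interval structure if $g$ leaves a leaf.

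**Repair.** When a gap $g$ has grown by one or has just entered a node $v$ on level $\ell$, we proceed as follows.

1. If $|g|>B^{\ell+1}$, lift $g$. Call this a *heavy lift*.
2. Otherwise, if $v$ has load above $5B$, lift the median gap of $v$. In a leaf, this is the gap holding the median element. Call this a *full lift*.
3. If a gap was lifted, repeat with that gap in its new node.

Only $g$ can violate (H), and the load of $v$ without $g$ is at most $5B$. So a heavy lift restores both invariants on level $\ell$. In step 2, $g$ contributes at most $B$ to the load, so a full lift leaves two nodes of load at most $3B$. Repair therefore restores the invariants with at most one lift per level.

### 2.2 Counting Lifts

New gaps are always placed in a leaf. Between rebuilds, no gap will ever move down. The *tally* of a gap is its size when placed plus its number of later increments, so it bounds the size from above. We keep a counter $T$, the sum of the tallies of all gaps placed since the last rebuild began.

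**Lemma 4.** *The number $\lambda_\ell$ of lifts from level $\ell$ since the last rebuild began is at most $2T/B^{\ell+1}$.*

*Proof.* A gap is lifted from level $\ell$ at most once, and a heavy lift requires a tally above $B^{\ell+1}$. So there are at most $T/B^{\ell+1}$ heavy lifts.

Put $\lambda_{-1}=T$. The total load that enters level $\ell$ is at most $\lambda_{\ell-1}$. Consider the sum of $(\text{load}-3B)^+$ over the nodes of this level. It starts at zero, grows only by entering load, and falls by more than $2B$ with each full lift. By induction,

$$\lambda_\ell\le \frac{T}{B^{\ell+1}}+\frac{\lambda_{\ell-1}}{2B}\le\frac{2T}{B^{\ell+1}}.\qquad\square$$

A root on level $h\ge1$ requires $\lambda_{h-1}\ge1$, so $B^h\le 2T$. In total there are $O(T/B)$ lifts. Hence there are $O(T/B)$ nodes and interval structures, and the space is $O(T/B)$ blocks.

**Rebuilding.** Whenever an update ends with $T>2N$, we read out all gaps in order and discard the tree and the interval structures. Starting from an empty leaf and $T=0$, we append the gaps to the rightmost leaf one by one, repairing after each. Afterwards $T=N$.

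During this process we keep the rightmost leaf in memory, link the rightmost path upwards, and leave the subtree sizes to one final traversal. By Lemma 4, the new tree and its interval structures are built in $O(N/B)$ I/Os. Construction is the same process with a single gap.

Including the read-out, a rebuild costs $O(T/B)$ I/Os, which is $O((T-N)/B)$ as $T>2N$. The difference $T-N$ is unchanged by an increment, grows by $1$ with a decrement, and grows by $x$ with a split. We charge these last two operations $O(1/B)$ per unit, which pays for all rebuilds. An increment preserves $T\le2N$, so it never causes a rebuild.

### 2.3 Supporting the Operations

**GapSearch.** We descend by ranges or by sizes, and stop at the node that stores the gap. If the gap is on level $\ell$, then $|\Delta_i|\le B^{\ell+1}$ by (H), while $B^h\le 2T\le4N$. The number of visited nodes is

$$h-\ell+1\le\log_B\frac{4N}{|\Delta_i|}+2 .$$

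**GapIncrement.** We update the sizes on the search path and repair along that path. A gap that leaves a leaf has at most $B+1$ elements, so each level costs $O(1)$ I/Os.

**GapSplit.** The old gap stays in its slot with a smaller size and range. We place the new gap in the leaf where a search for its keys now ends, update the sizes on this path, and repair. If $x>B$, the new gap is lifted at once and is never written into the leaf. The cost is $O(\log_B N+x/B)$.

**GapDecrement.** We update the sizes on the search path. If the gap has become empty, then $|\Delta_i|$ was $1$, so we may spend $O(\log_B N)$ I/Os on removing it. (If $N=0$, the rebuild resets the structure instead.)

Find a neighboring gap $g$ by a rank search. The two gaps are consecutive, so they lie in the same node or one lies in an ancestor of the other's node. Give $g$ both ranges and the higher of the two slots, building its interval structure if it leaves a leaf. Then delete the other slot. If that slot is in an internal node, the child next to it on the side facing $g$ has no gap in its subtree. This subtree is therefore a path, and we delete it too. Finally, correct the sizes on the path to the deleted slot. No load grows and no gap moves down.

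Theorem 3 follows.

## 3 The Interval Structure

We now store one gap of $n\ge1$ elements. Besides insertions, deletions and key changes, we need one more operation.

- **Cut** is given a key $z$ or a rank $\rho$. For a key, it returns the number $\rho$ of elements $\le z$. For a rank, it returns the element $z$ of that rank. Of the two parts $\{e\le z\}$ and $\{e>z\}$, it removes the smaller (the left one in a tie) and outputs it as a list. The remaining part is then queried on the side facing the cut.

As before, $x\ge0$ is the size of the removed part and, if $x\ge1$, the remaining part has size $cx$.

**Theorem 5 (Interval Structure).** *A gap can be stored in $O(n/B)$ blocks, and built or read out in $O(n/B)$ I/Os. Insertions and favorable key changes take $O(\log_B\log_B n)$ I/Os. All these bounds are both worst-case and amortized. Deletions take $O(\frac1B\log n)$ amortized I/Os, other key changes take $O(\frac1B\log n+\log_B\log_B n)$, and Cut takes $O(\frac1B\log n+\frac1B x\log 2c)$.*

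### 3.1 Invariant and Potential

Pivots divide the elements into unsorted, possibly empty *intervals* $I_1,\dots,I_k$. Each interval is a linked list of chunks of $B$ elements, all full except possibly the first. Three list operations take $O(1)$ I/Os:

- adding an element;
- removing an addressed element, by filling its place from the first chunk;
- concatenating two lists, by pooling their first chunks.

A *directory* holds the pivots, the interval sizes and the ends of the lists in a static B-tree. It can be searched in $O(\log_B k)$ I/Os, and scanned or rebuilt in $O(k/B)$. Every chunk points to a fixed header, which points to the directory. We maintain the following invariant.

> **(K)** $\;k\le 2n/B+1$ and $k\le4\log(2n)+1$.

The first bound gives the space and read-out costs. Since $\log n\le B\log_B n$, the second makes a directory search cost $O(\log_B\log_B n)$.

For a run $J$ of consecutive intervals, let $|J|$ be its number of elements. Its *offsets* $o_L(J)$ and $o_R(J)$ count the elements of the gap to its left and right. The *left excess* of an interval $I$ is $(|I|-o_L(I))^+$. Define

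$$L=\begin{cases}\sum_j\big(|I_j|-o_L(I_j)\big)^+&\text{if the left side is queried,}\\ n&\text{otherwise.}\end{cases}$$

Define the right excess and $R$ symmetrically. The potential is

$$\Phi=3k+\frac{L+R}{B},$$

where one unit pays for a sufficiently large constant number of I/Os. The algorithm never needs to know which sides are queried. A gap is built as a single interval, with $\Phi\le3+2n/B$.

We use two simple facts and their mirror images.

**(F1)** The intervals of a run $J$ have total left excess at most $(|J|-o_L(J))^+$. Indeed, each has left offset at least $o=o_L(J)$, and $(a-o)^++(b-o)^+\le(a+b-o)^+$ for $a,b\ge0$.

**(F2)** Let $1\le y\le n$. Among disjoint runs $J$ with $|J|>o_L(J)$, at most $1+\log(n/y)$ end at rank $y$ or later. Indeed, each such run ends at more than twice the rank at which the previous one ends.

**Merging.** A *merge pass* scans the directory from left to right. Let $J$ consist of the current interval and its successor. If

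$$|J|\le\max\big\{B,\ \min\{o_L(J),o_R(J)\}\big\},$$

we concatenate the two, and the result stays current. Otherwise we advance. At the end we rebuild the directory.

**Lemma 6.** *A merge pass takes $O(k/B)$ amortized I/Os and establishes (K).*

*Proof.* A merged interval has excess at most $B$ on each side, and other intervals are unaffected. So a merge lowers $\Phi$ by at least $3-2=1$, which pays for it.

After the pass, any two neighbors fail the test. They failed when we advanced, and later merges only enlarge $J$ and reduce $o_R(J)$. Group the intervals into $\lfloor k/2\rfloor$ disjoint pairs of neighbors. Each pair has more than $B$ elements, so $\lfloor k/2\rfloor\le n/B$. Each pair also exceeds one of its offsets, so $\lfloor k/2\rfloor\le2(1+\log n)$ by (F2). $\square$

The next lemma bounds the effect of removing elements from one end.

**Lemma 7 (Shifting).** *Suppose that some intervals keep their sizes while their left offsets drop by $x$, and that the gap then has $n'\ge x\ge1$ elements. Their total left excess grows by at most $x\,(2+\log(n'/x))$.*

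*Proof.* Consider the state after the change. The excess of an interval $I$ has grown by at most $\min\{|I|,x\}$, and it has grown only if $|I|>o_L(I)$. The intervals ending before rank $x$ hold fewer than $x$ elements in total. By (F2), at most $1+\log(n'/x)$ of the others contribute, each at most $x$. $\square$

### 3.2 Updating Elements

**Insertion.** We search the directory and add the element to its interval. Invariant (K) persists. One size grows by $1$ and no offset drops, so $L$ and $R$ each grow by at most $1$.

**Deletion.** We scan the directory for the interval containing the element, remove the element, and run a merge pass. (If it was the last element, we discard the structure.) Offsets drop by at most $1$, so by Lemma 7, $L+R$ grows by $O(\log n)$ before the pass.

**Key change.** With two directory searches, we move the element from its interval $I_j$ to its new interval $I_{j'}$. As $n$ and $k$ are unchanged, no merge pass is needed. By the two preceding paragraphs, $L+R$ grows by $O(\log n)$.

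Now consider a favorable decrease of the element of rank $\rho$. If $j'=j$, then $\Phi$ is unchanged, so let $j'<j$. No left offset drops, so $L$ grows by at most $1$.

If the right side is unqueried, $R$ stays $n$. Otherwise $\rho\le n/2+1$. The right excesses of $I_j$ and later intervals do not grow. After the move, the intervals before $I_j$ hold at most $\rho$ elements, so by (F1) their total right excess is at most $(\rho-(n-\rho))^+\le2$. In both cases $\Phi$ grows by at most $3/B$. Favorable increases are symmetric.

### 3.3 Cutting the Intervals

Scan the directory for the interval $I$ containing the given key or rank, and let $s=|I|$. One scan of $I$, or one selection in it, yields both $z$ and $\rho$. By symmetry, assume that the left part is removed. Then $x=\rho$ and $o_L(I)\le x$. We perform three steps.

1. Output all intervals before $I$, and the elements $\le z$ of $I$.
2. If at least two elements of $I$ remain, split them at their median into two intervals. The left one gets the extra element if the number is odd.
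3. Run a merge pass.

Steps 1 and 2 cost $O((k+s+x)/B)$ I/Os, plus $O(1)$ for each interval that is output. The term $3k$ of the potential pays for the latter, and step 2 adds at most $3$ to it.

These two steps do not increase $R$. If the right side is unqueried, $R$ drops by $x$. Otherwise the intervals after $I$ keep their right excess, and by (F1) the pieces of $I$ have no more than $I$ had.

It remains to bound $L$. Let $E$ be the old total left excess of the intervals after $I$. Since $n$ is at least the total excess, $L_{\rm old}\ge(s-x)+E$ whether or not the left side was queried.

After step 2 the left side is queried. The first piece of $I$ has at most $(s+1)/2$ elements. The second piece is no larger than the first, so it has no left excess. The later intervals have been shifted by $x$, and Lemma 7 applies to them with $n'=cx$. Thus

$$L_{\rm new}-L_{\rm old}\le\Big(\frac{s+1}2+E+x(2+\log c)\Big)-(s-x+E)=\frac{1-s}{2}+x(3+\log c).$$

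For $x=0$ nothing is shifted, and the terms in $x$ vanish. The released potential $s/(2B)$ pays for the work on $I$. With Lemma 6 and (K), the amortized cost of Cut is $O(\frac1B\log n+\frac1Bx\log2c)$, which completes the proof of Theorem 5.

## 4 Lazy B-Trees

We now derive Theorem 1 from Theorems 3 and 5. Construction and space are covered by Theorem 3. For a gap stored in a leaf, every operation of Section 3 is done in internal memory with $O(1)$ I/Os.

**Updates.** Insert performs GapSearch, inserts into the gap, and calls GapIncrement. Delete reads the key at the given address, performs GapSearch, deletes from the gap, and calls GapDecrement.

ChangeKey leaves the size and range of the gap unchanged, so it needs no GapSearch. The addressed block identifies its leaf or the header of its interval structure, and we make the change there. In each case, adding the costs gives the stated bound.

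**Queries.** QueryRank$(r)$ performs GapSearch and cuts the gap at the corresponding local rank, which yields the answer $z$. If $x\ge1$, it calls GapSplit with boundary $z$. If $x=0$ and $r<N$, it moves the existing boundary after rank $r$ to $z$, which changes two ranges in the tree. We track the address of $z$ until the operation ends.

QueryElement$(e)$ performs GapSearch and cuts at the key $e$, which yields $r$. If $x\ge1$, it calls GapSplit with provisional boundary $e$. Now, if $r\ge1$, the element of rank $r$ is the last of its gap. A call to QueryRank$(r)$, with $x=0$, retrieves it and sets the final boundary.

Since $\frac1B\log N\le\log_B N$, either query has amortized cost

$$O\Big(\log_B N+\frac1B\,x\log2c\Big).$$

**Few queries.** We finally replace $\log_B N$ by $\log_B\min\{N,q\}$, using a block version of the familiar estimate $q\log N=O(N+q\log q)$. Let $N_q$ be the size of the set at the $q$th query. Because $\log_B y\le y$ for all $y>0$,

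$$\log_B N_q=1+2\log_B q+\log_B\frac{N_q}{Bq^2}\le1+2\log_B q+\frac{N_q}{Bq^2}.$$

We apply this whenever $q<N_q$. Over all queries, the last terms sum to at most $2\max_q N_q/B$. A charge of $O(1/B)$ per element supplied to Construct or Insert pays for this sum and is within their bounds. Theorem 1 is proved. $\square$

**Priority queues.** For Corollary 2, use a single interval structure and regard its left side as queried from the start. For $N\ge2$, Minimum cuts at rank $1$ and reinserts the extracted element. For $N\le1$, it answers directly. The right side is never queried, so every DecreaseKey is favorable. Theorem 5 with $x=1$ gives the bounds. $\square$

## 5 Open Problems

Two questions of [9] are untouched by our simplification. One is whether the $\log_B\log_B|\Delta_i|$ term can be removed, as its counterpart was in internal memory [11]. The other is whether the user's pointers can be kept valid within the same bounds.

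Our construction raises a third. It obtains Corollary 2 by leaving out the gap tree, which would otherwise spend $O(\log_B N)$ I/Os on each extracted minimum. It would be useful to have an equally simple tree that avoids this cost automatically when there are few gaps, as the gap structure of [9] does.
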